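# MAXIMUM LIKELIHOOD IN A NEURAL SPIKE TRAIN MODEL IS RATE OPTIMAL AT EVERY SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

> This article concerns spike trains whose conditional intensity is a free firing rate function $s$ multiplied by a recovery function $r$, both $q$-smooth. For $q>1/2$, and assuming an absolute refractory period, Chan and Loh (2007) showed that sieve maximum likelihood estimators converge at the rate $n^{-q/(2q+1)}\log^{1/2}n$. We prove that the same estimators attain the exact minimax rate $n^{-q/(2q+1)}$ for every $q>0$, with no refractory period. For $q\le 1/2$ the entropy integral diverges, and we use a reflection argument instead. This argument also shows that least squares over a univariate Hölder ball is rate optimal in that range.
>
> We then study the estimation of $r$ up to the end of the observation window. The minimax rate is still attained if $q\le1$ or if $r$ satisfies its smoothness bounds with a margin. For every noninteger $q>1$, the worst-case risk of maximum likelihood over the full class is larger by a factor of exact order $\log^{1/2}n$.

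## 1. Introduction

A neuron signals through brief electrical pulses called spikes, whose times are usually modeled by a counting process [see, for example, Dayan and Abbott (2001)]. Write $w_1<w_2<\cdots$ for the spike times and $N(t)$ for the number of them in $[0,t)$. A neuron that has just fired is less ready to fire again. A standard way of allowing for this [see, for example, Berry and Meister (1998)] is to take the conditional intensity to be

$$
\lambda(t)=\begin{cases}s(t)&\text{if }N(t)=0,\\ s(t)\,r(t-w_{N(t)})&\text{if }N(t)\ge1.\end{cases}\tag{1}
$$

The problem is to estimate the free firing rate function $s$ and the recovery function $r$ from $n$ independent spike trains observed on $[0,T)$. Both functions are assumed to be squares of members of a Hölder ball of smoothness $q$. Throughout,
$$\epsilon=\epsilon_n=n^{-q/(2q+1)}.$$

Chan and Loh (2007) proved that sieve maximum likelihood estimators (MLEs) have $L_1$ risk $O(\epsilon_n\log^{1/2}n)$. Their bound applies to $s$ on $[0,T]$ and, when $s$ is positive, to $r$ on $[0,T^*]$ with $T^*<T$. It requires that $q>1/2$ and that $r$ vanish near the origin. They also proved minimax lower bounds of order $\epsilon_n$ for all $q>0$. These are Theorems 2 to 4 in the arXiv version of their paper, whose numbering we follow. Their Theorem 1 bounds the Hellinger error in the law of the spike train without a logarithm, again for $q>1/2$. The logarithm enters when this is converted into bounds for $s$ and $r$.

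Hellinger-type bounds for intensity MLEs are given by van de Geer (1995) and, for Poisson processes whose intensity may vanish, by Yara and Terada (2026). Like the inequalities of Wong and Shen (1995) used by Chan and Loh, they rest on an entropy integral. This integral diverges for $q\le1/2$, and for $q<1/2$ the method gives only the rate $n^{-q/2}$. Kernel estimators of multiplicative hazards reach one-dimensional rates under differentiability and positivity conditions [Linton, Nielsen and van de Geer (2003), Hiabu *et al.* (2021)].

The difficulty at $q=1/2$ is also present in regression. Birgé and Massart (1993) showed that least squares is suboptimal over a specially designed subset of a Hölder ball with $q<1/2$. For some shape-constrained classes with divergent entropy integral it is essentially optimal [Kur, Dagan and Rakhlin (2019)]. Schmidt-Hieber and Zamolodtchikov (2024), Section 6.1, record the case of the Hölder ball itself as an open problem.

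Section 2 contains our main tool. Every member of a Hölder ball can be moved close to any other member, without leaving the ball, by subtracting a function of controlled variation. We compare the estimator with this modification of itself, so that its rough part cancels. A first consequence is a solution of the regression problem in dimension one.

The modification is a two-sided Skorokhod reflection [see Kruk *et al.* (2007) and Burdzy, Kang and Ramanan (2009)]. What we add is a choice of barriers for which the Hölder constant is preserved exactly. Comparing an estimator with a perturbation of itself is an established device [Groeneboom, Jongbloed and Wellner (2001)]. It was applied to Lipschitz classes by Schmidt-Hieber and Zamolodtchikov (2024) and Peng (2026).

Section 3 proves the main result, Theorem 1. For every $q>0$, uniformly over the parameter space,
$$
E\int_0^T|\hat s_n-s|=O(\epsilon_n),\qquad E\int_0^{T^*}|\hat r_n-r|=O(\epsilon_n),
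$$
where the second bound assumes that $s$ is bounded away from zero. No refractory period is needed, and the sieve may be omitted.

Sections 4 and 5 treat $T^*=T$. Theorem 2 gives the rate $\epsilon_n\log^{1/2}n$ in general. It gives the rate $\epsilon_n$ if $q\le1$ or if $r$ satisfies its smoothness bounds with a margin. Theorem 3 shows that without a margin the logarithm is unavoidable for the MLE whenever $q>1$ is not an integer. We leave one case undecided: whether the logarithm is needed when $T^*=T$, $q\ge2$ is an integer and there is no margin. The appendices contain the supporting proofs.

## 2. Comparison functions

Write $q=q_0+q_1$, where $q_0\ge0$ is an integer and $0<q_1\le1$. Let $[g]_\gamma=\sup_{t\ne v}|g(t)-g(v)|/|t-v|^\gamma$. Given positive constants $\kappa_0,\dots,\kappa_{q_0+1}$, put
$$
\mathcal G=\{g\in C^{q_0}[0,T]:\ g\ge0,\ \|g^{(j)}\|_\infty\le\kappa_j\ (0\le j\le q_0),\ [g^{(q_0)}]_{q_1}\le\kappa_{q_0+1}\}.
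$$
The parameter space for $s$ and $r$ is $\Theta=\{g^2:g\in\mathcal G\}$. The sieve is $\mathcal G_n=\{g\in\mathcal G:g\ge\delta_n\}$, where $0\le\delta_n\le\epsilon_n$. For $s\in\Theta$ define
$$W(u)=\int_0^{T-u}s(w)s(w+u)\,dw.$$

The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $q$, $T$ and the $\kappa_j$. We take $n$ larger than such a constant, which is harmless because all losses are bounded.

Divide $[0,T]$ into intervals $B$ of length $h=T/\lceil n^{1/(2q+1)}\rceil$, called blocks. Then
$$h^q\asymp\epsilon,\qquad (nh)^{-1}\asymp\epsilon^2.\tag{2}$$
Put $W_B=\int_BW$, and let $\|f\|_B$ be $\sup_B|f|$ plus the total variation of $f$ on $B$. This norm is submultiplicative. For continuous $f$ and a finite signed measure $\mu$, integration by parts gives
$$\Big|\int_Bf\,d\mu\Big|\le\|f\|_B\sup_{J\subset B}|\mu(J)|,\tag{3}$$
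where $J$ ranges over intervals.

**Lemma 1.** *Let $0<q<1$ and $L,h>0$, and put $\rho=(1-q)Lh^q$. Let $f,g$ be functions on $[0,T]$ with $[f]_q\le L$ and $[g]_q\le L$. Then there is a function $\tilde f$ with*
$$[\tilde f]_q\le L,\qquad\|\tilde f-g\|_\infty\le\rho,$$
*such that $f-\tilde f$ has total variation at most $C_qLh^q$ on every interval of length $h$. Here $C_q$ depends only on $q$.*

**Proof.** By scaling, take $L=1$. Define
$$\omega(x)=qh^{q-1}x\quad(0\le x\le h),\qquad\omega(x)=x^q-\rho\quad(x\ge h).$$
This function is increasing and concave, hence subadditive, and $x^q-\rho\le\omega(x)\le x^q$. Therefore $g_1(t)=\min_v\{g(v)+\omega(|t-v|)\}$ satisfies
$$g-\rho\le g_1\le g,\qquad|g_1(t)-g_1(v)|\le\omega(|t-v|).$$

We reflect $f$ between the barriers $g_1$ and $g_1+\rho$. Put $y=f-g_1$. Construct $k$ and $z=y-k$ in alternating phases, starting at time $0$ with a phase of the first kind.

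- In a phase of the first kind beginning at $t_0$, set $k(t)=\max_{[t_0,t]}y-\rho$. Then $z(t_0)=\rho$, and the phase ends when $z$ reaches $0$.
- In a phase of the second kind beginning at $t_0$, set $k(t)=\min_{[t_0,t]}y$. Then $z(t_0)=0$, and the phase ends when $z$ reaches $\rho$.

During a completed phase $y$ oscillates by at least $\rho$. Since $[y]_q\le2$, such a phase has length at least $\{(1-q)/2\}^{1/q}h$. Hence the construction terminates, and an interval of length $h$ meets at most $C_q$ phases. On any subinterval of a phase, $k$ is monotone and changes by at most the oscillation of $y$ there. This bounds the variation of $k$ as required.

The function $k$ is continuous and $0\le z\le\rho$. Moreover, $k$ is nondecreasing on intervals where $z>0$ and nonincreasing on intervals where $z<\rho$. Put $\tilde f=f-k=g_1+z$. Then $|\tilde f-g|\le\rho$, and it remains to bound $[\tilde f]_q$.

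Let $v<t$. If $t-v\ge h$, then
$$|\tilde f(t)-\tilde f(v)|\le\omega(t-v)+\rho=(t-v)^q.$$
Now let $t-v<h$. If $z>0$ on $[v,t]$, then $\tilde f(t)-\tilde f(v)\le f(t)-f(v)\le(t-v)^q$. Otherwise let $w$ be the last zero of $z$ in $[v,t]$. Then $k(t)\ge k(w)$, $\tilde f(w)=g_1(w)$ and $\tilde f(v)\ge g_1(v)$. Consequently
$$
\begin{aligned}
\tilde f(t)-\tilde f(v)&\le f(t)-f(w)+g_1(w)-g_1(v)\\
&\le(t-w)^q+qh^{q-1}(w-v)\le(t-v)^q.
\end{aligned}
$$
The last step holds because the derivative of $x^q$ is at least $qh^{q-1}$ on $(0,h]$. The same argument, using the last time at which $z=\rho$, bounds $\tilde f(v)-\tilde f(t)$. □

**Lemma 2.** *Let $q>0$, $g\in\mathcal G$ and $f\in\mathcal G_n$. There is an $\tilde f\in\mathcal G_n$ such that*
$$\tilde f\ge c(g+\epsilon),\qquad|\tilde f-g|\le C\epsilon,\tag{4}$$
*and $k=f-\tilde f$ has the following properties. For each block $B$ there is a polynomial $\Pi$ of degree at most $q_0$ with*
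$$\|k-\Pi\|_B\le C\epsilon.\tag{5}$$
*Furthermore,*
$$h\|k\|_B^2\le C\Big(\int_Bk^2+h\epsilon^2\Big),\tag{6}$$
*and, for every $s\in\Theta$,*
$$\sum_BW_B\|k\|_B^2\le C\Big(\int_0^Tk^2W+\epsilon^2\Big).\tag{7}$$

**Proof.** Let $\rho=(1-q)\kappa_1h^q$ if $q<1$, and $\rho=0$ otherwise. Put
$$g^\circ=(1-t_n)g+t_n\kappa_0/2,\qquad t_n=2(\epsilon+\rho)/\kappa_0.$$
Then $g^\circ\in\mathcal G$ and $\epsilon+\rho\le g^\circ\le\kappa_0-\epsilon-\rho$.

If $q\ge1$, take $\tilde f=g^\circ$, and (5) follows from Taylor's theorem. If $q<1$, apply Lemma 1 to $f$ and $g^\circ$, and (5) holds with $\Pi$ constant. In both cases $\epsilon\le\tilde f\le\kappa_0$ and $|\tilde f-g|\le C\epsilon$. This gives $\tilde f\in\mathcal G_n$ and (4). Inequality (6) follows from (5) and the equivalence of norms on polynomials of bounded degree.

For (7), put $F(w,u)=\{s(w)s(w+u)\}^{1/2}$. The grid of mesh $h$ cuts the triangle $\{w,u\ge0,\ w+u\le T\}$ into squares and half-squares. Let $S$ be one of these cells and $B$ its projection on the $u$-axis. On $S$, the function $F$ is within $C\epsilon$ of a polynomial $\Pi_1$ of degree at most $2q_0$. A product of nonzero polynomials is nonzero, so rescaling and compactness give
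$$\|\Pi\|_B^2\int_S\Pi_1^2\le C\int_S\Pi(u)^2\,\Pi_1(w,u)^2.$$
Since $F$ and $\|k\|_B$ are bounded, it follows that
$$\|k\|_B^2\int_SF^2\le C\int_Sk(u)^2F^2+C\epsilon^2|S|.$$
Summing over the cells proves (7). □

Regression shows the use of Lemma 2 in its simplest form.

**Proposition 1.** *Let $0<q<1$ and $g\in\mathcal G$. Suppose $Y_i=g(t_i)+e_i$, where $t_1,\dots,t_n\in[0,T]$ are arbitrary fixed points and the $e_i$ are independent with mean zero and variance at most $\sigma^2$. Write $\|f\|_n^2=n^{-1}\sum_if(t_i)^2$. Then every least squares estimator $\hat g$ over $\mathcal G$ satisfies*
$$E\|\hat g-g\|_n^2\le C(1+\sigma^2)\,n^{-2q/(2q+1)}.$$

**Proof.** Apply Lemma 2 with $f=\hat g$ and $\delta_n=0$. Let $\pi_B$ be the fraction of design points in $B$, and put $z_B=\sup_{J\subset B}|n^{-1}\sum_{t_i\in J}e_i|$. Doob's inequality gives $Ez_B^2\le16\sigma^2\pi_B/n$. Hence $Z_0^2=\sum_{\pi_B>0}z_B^2/\pi_B$ has mean at most $C\sigma^2\epsilon^2$.

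By (5), $\|k\|_B\le\inf_B|k|+C\epsilon$. Comparing the residual sums of squares of $\hat g$ and $\tilde f$, and using (3), we get
$$
\|\hat g-g\|_n^2\le\|\tilde f-g\|_n^2+\frac2n\sum_ie_ik(t_i)\le C\epsilon^2+C(\|k\|_n+\epsilon)Z_0 .
$$
Since $\|k\|_n\le\|\hat g-g\|_n+C\epsilon$, this gives $\|\hat g-g\|_n^2\le C(\epsilon^2+Z_0^2)$. □

## 3. Sieve maximum likelihood estimation

We observe $n$ independent spike trains from (1), with $s=a^2$, $r=b^2$ and $a,b\in\mathcal G$. Every intensity in the model is at most $\Lambda=(\kappa_0\vee1)^4$. Let $w_{ij}$ be the $j$th spike of train $i$, with $w_{ij}=\infty$ if there is no such spike in $[0,T)$. Let $U_i(t)$ be the time since the last spike of train $i$ strictly before $t$, with $U_i(t)=\infty$ if there is none.

For a function $F(t,u)$ define
$$
\mathbb N[F]=\frac1n\sum_{i,j:\,w_{ij}<T}F(w_{ij},U_i(w_{ij})),\qquad
\mathbb Y[F]=\frac1n\sum_i\int_0^TF(t,U_i(t))\,dt.
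$$
The $t$-marginal of $\mathbb Y$ is Lebesgue measure. Recovery functions and their square roots are given the value $1$ at $u=\infty$. Their differences, and other test functions of $u$, are given the value $0$ there.

Put $\varphi(t,u)=a(t)b(u)$ and $\mathbb M[F]=\mathbb N[F]-\mathbb Y[\varphi^2F]$. The log-likelihood of $(f^2,g^2)$, divided by $n$, is
$$\mathcal L(f,g)=2\mathbb N[\log\{f(t)g(u)\}]-\mathbb Y[f(t)^2g(u)^2].$$

**Definition.** Let $\eta_n\ge0$. An estimator $(\hat s_n,\hat r_n)=(\hat a^2,\hat b^2)$ is an $\eta_n$-sieve MLE if $\hat a,\hat b\in\mathcal G_n$ and $\mathcal L(\hat a,\hat b)\ge\sup_{\mathcal G_n\times\mathcal G_n}\mathcal L-\eta_n$.

Chan and Loh define their sieve with strict bounds. Mixing with the constant $\kappa_0/2$ shows that this does not change the supremum of $\mathcal L$. Their choices satisfy $\delta_n\le\epsilon_n$ and $\eta_n=O(\epsilon_n^2)$, so the definition includes their estimators.

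Let $I_{ij}(u)=\mathbf 1\{w_{ij}+u\le w_{i,j+1}\wedge T\}$. For a function $e$ on $[0,T]$, put
$$A_e(u)=\frac1n\sum_{i,j}e(w_{ij}+u)I_{ij}(u),\qquad\bar A=EA_s.$$
Then, if $f(\infty)=0$,
$$\mathbb Y[e(t)f(u)]=\int_0^TfA_e.\tag{8}$$

On each block, add a suitable multiple of $\epsilon$ to a Taylor polynomial of $a$, and do the same for $b$. This gives nonrandom piecewise polynomials $Q_a,Q_b$ of degree at most $q_0$ with
$$a+\epsilon\le Q_a\le a+C\epsilon,\qquad b+\epsilon\le Q_b\le b+C\epsilon.$$
Define
$$
\zeta_B=\sup_{J\subset B}|\mathbb M[\mathbf 1_J(t)/Q_a(t)]|,\qquad
\zeta'_B=\sup_{J\subset B}|\mathbb M[\mathbf 1_J(u)/Q_b(u)]|,
$$
$$
Z^2=\sum_B\frac{\zeta_B^2}{h}+\sum_B\frac{\zeta_B'^2}{W_B}+\int_0^T\frac{(A_s-\bar A)^2}{W},
$$
with $0/0=0$. Lemma 4 in Appendix A gives $E\zeta_B^2\le Ch/n$, $E\zeta_B'^2\le CW_B/n$ and $E(A_s-\bar A)^2\le CW/n$. By (2),
$$EZ^2\le C\epsilon^2.\tag{9}$$

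From now on, $\tilde a$ and $\tilde b$ are the functions supplied by Lemma 2 for $(f,g)=(\hat a,a)$ and $(\hat b,b)$. We write
$$k=\hat a-\tilde a,\qquad l=\hat b-\tilde b.$$
These functions may depend on the data. This causes no difficulty, because the next bound holds path by path.

**Proposition 2.** *On the event that at least $ne^{-\Lambda T}/2$ of the trains have no spike, almost surely*
$$d^2:=\int_0^Tk^2+\int_0^Tl^2W\le C(\epsilon^2+\eta_n+Z^2).$$

**Proof.** We truncate likelihood ratios from below, as do Wong and Shen (1995), but we treat the two factors separately. For $0<\tau\le1/2$ put
$$a_*=\hat a\vee\tau\tilde a,\qquad b_*=\hat b\vee\tau\tilde b.$$
Write $\varphi_*$, $\hat\varphi$ and $\tilde\varphi$ for the corresponding products, and let $D^2=\mathbb Y[(\varphi_*-\tilde\varphi)^2]$. We have $|k|/2\le|a_*-\tilde a|\le|k|$ and $|l|/2\le|b_*-\tilde b|\le|l|$.

The trains with no spike give $\int k^2\le CD^2$. The identity
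$$\tilde a(b_*-\tilde b)=\varphi_*-\tilde\varphi-(a_*-\tilde a)b_*$$
then gives $\mathbb Y[\tilde a^2l^2]\le CD^2$. Since $\hat a=\tilde a+k$ and $a\le C\tilde a$,
$$\int k^2+\mathbb Y[\tilde a^2l^2]+\mathbb Y[\hat a^2l^2]+\int l^2A_s\le CD^2,\tag{10}$$
with $C$ independent of $\tau$.

Next, $a_*^2-\hat a^2\le4\tau^2k^2$ and $b_*^2-\hat b^2\le4\tau^2l^2$. Hence
$$\mathbb Y[\varphi_*^2-\hat\varphi^2]\le4\tau^2\,\mathbb Y[k^2b_*^2+\hat a^2l^2]\le C\tau^2D^2.$$
Fix $\tau$ so that the right side is at most $D^2/2$. As $\varphi_*\ge\hat\varphi$ and $\tilde a,\tilde b\in\mathcal G_n$,
$$\mathcal L(a_*,b_*)\ge\mathcal L(\hat a,\hat b)-D^2/2\ge\mathcal L(\tilde a,\tilde b)-\eta_n-D^2/2.$$
Put $F=\log(\varphi_*/\tilde\varphi)$. The inequality $z^2-1\ge(z-1)^2+2\log z$ shows that
$$\mathcal L(a_*,b_*)-\mathcal L(\tilde a,\tilde b)\le2\mathbb N[F]-2\mathbb Y[\tilde\varphi^2F]-D^2.$$
Combining the last two displays,
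$$D^2/2\le\eta_n+2\mathbb M[F]+2\mathbb Y[(\varphi^2-\tilde\varphi^2)F].\tag{11}$$

With $\Psi(z)=\log\{(1+z)\vee\tau\}$, we have $F=\Psi(k/\tilde a)+\Psi(l/\tilde b)$ and $|\Psi(z)|\le|z|/\tau$. By (4), $|\varphi^2-\tilde\varphi^2|\le C\epsilon\tilde\varphi$. By (10), the last term of (11) is therefore at most
$$C\epsilon\,\mathbb Y[\tilde b|k|+\tilde a|l|]\le C\epsilon D.$$
Lemma 5 in Appendix A and (10), followed by the Cauchy–Schwarz inequality, (6) and (7), give
$$
\mathbb M[F]\le C\sum_B(\|k\|_B\zeta_B+\|l\|_B\zeta_B')+C\epsilon D\le C(d+\epsilon)Z+C\epsilon D.
$$
Thus $D^2\le C\{\epsilon^2+\eta_n+(d+\epsilon)Z\}$.

Finally, $W\le C\bar A$ by Lemma 4, and $l$ is bounded. So
$$d^2\le\int k^2+C\int l^2A_s+C\int|l|\,|A_s-\bar A|\le CD^2+CdZ.$$
Substituting the bound for $D^2$ and solving for $d$ completes the proof. □

We can now state the main result.

**Theorem 1.** *Let $q>0$ and $0\le\delta_n\le\epsilon_n$. For all $s,r\in\Theta$, every $\eta_n$-sieve MLE satisfies*
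$$
E\Big[\int_0^T(\sqrt{\hat s_n}-\sqrt s)^2+\int_0^T(\sqrt{\hat r_n}-\sqrt r)^2\,W\Big]\le C\{n^{-2q/(2q+1)}+\eta_n\}.\tag{12}
$$
*In particular, if $\eta_n=O(\epsilon_n^2)$, $s_0>0$ and $0<T^*<T$, then*
$$
\sup_{s,r\in\Theta}E\int_0^T|\hat s_n-s|=O(\epsilon_n),\qquad
\sup_{s,r\in\Theta,\ s\ge s_0}E\int_0^{T^*}|\hat r_n-r|=O(\epsilon_n).
$$

**Proof.** Each train has no spike with probability at least $e^{-\Lambda T}$. By Chebyshev's inequality, the event in Proposition 2 fails with probability at most $C/n\le C\epsilon^2$. The loss in (12) is bounded, and by (4) it is at most $2d^2+C\epsilon^2$. So (12) follows from Proposition 2 and (9).

For the other assertions, use the Cauchy–Schwarz inequality and $|f^2-g^2|\le2\kappa_0|f-g|$ for $f,g\in\mathcal G$. When $s\ge s_0$, we also have $W\ge s_0^2(T-T^*)$ on $[0,T^*]$. □

**Remark.** Some weight is necessary in (12). If $W$ vanishes on an interval, the law of the data does not depend on the values of $r$ there.

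## 4. The recovery function on the whole interval

In this section and the next, $s\ge s_0>0$ and $\eta_n\le\epsilon^2$. Constants may depend on $s_0$. Now $W(u)\asymp T-u$, so the information about $r(u)$ vanishes as $u\to T$. Put
$$
x_B=T-\inf B,\qquad m_B=\|l\|_B+\epsilon,\qquad
R^2=\epsilon^2+\int(\hat a-a)^2+\int(\hat b-b)^2W.
$$
Theorem 1 gives $ER^2\le C\epsilon^2$. Since $W_B\asymp hx_B$ and $\sum_Bh/x_B\le C\log n$, it follows from (7) that
$$
\sum_Bhx_Bm_B^2\le CR^2,\qquad\|\hat b-b\|_1\le C\sum_Bhm_B\le CR\log^{1/2}n.\tag{13}
$$

Let $\beta_B=\zeta'_B/(hx_B^{1/2})$ and $\xi_B=R+\beta_B$. Apply Lemma 4(c) with $\psi=\mathbf 1_B/Q_b$, for which $\|\psi\|_\infty\le1/\epsilon$ and $v\le Chx_B/n$. With (2) and Hölder's inequality, this gives
$$
E\beta_B^2\le C\epsilon^2,\qquad E\beta_B^4\le C\epsilon^4/x_B,\qquad E\beta_B^{5/2}\le C\epsilon^{5/2}x_B^{-1/4}.\tag{14}
$$
Let $\mathcal E$ be the event of Lemma 6 in Appendix A. Its complement has probability at most $C\epsilon$.

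**Proposition 3.** *Let $\theta:[0,T]\to[0,1]$ be continuous and possibly random. Suppose that $\theta l$ has bounded variation and $\hat b-\theta l\in\mathcal G_n$. Then on $\mathcal E$,*
$$\sum_B(x_B-h)\int_B\theta l^2\le C\eta_n+C\sum_Bhx_B^{1/2}\|\theta l\|_B\,\xi_B.$$

**Proof.** We have $\hat b-\theta l=(1-\theta)\hat b+\theta\tilde b$. Concavity of the logarithm and convexity of the square give
$$
\eta_n\ge\mathcal L(\hat a,\hat b-\theta l)-\mathcal L(\hat a,\hat b)\ge2\mathbb N[\theta\log(\tilde b/\hat b)]+\int\theta(\hat b^2-\tilde b^2)A_{\hat s_n}.
$$
Since $\log(\tilde b/\hat b)\ge-l/\tilde b$ and $\hat b^2-\tilde b^2=l^2+2\tilde bl$,
$$
\int\theta l^2A_{\hat s_n}\le\eta_n+2\mathbb M[\theta l/\tilde b]+2\int\theta l\,\{b^2A_s/\tilde b-\tilde bA_{\hat s_n}\}.
$$
By (4) and Lemma 6, the expression in braces has absolute value at most $Cx_B^{1/2}R$ on $B$. Also $A_{\hat s_n}\ge c(x_B-h)$ and $A_s\le Cx_B$ on $B$. Applying Lemma 5 with $\Psi(z)=z$ to the middle term completes the proof. □

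For $0<\nu<1$, let $\mathcal G(\nu)$ be defined like $\mathcal G$, with $\kappa_j$ replaced by $\nu\kappa_j$ for $1\le j\le q_0+1$. Its members may vanish.

**Theorem 2.** *Let $q>0$ and $s,r\in\Theta$, with $s\ge s_0>0$.*

*(a) If $\eta_n\le\epsilon_n^2$, then $E\int_0^T|\hat r_n-r|\le C\epsilon_n\log^{1/2}n$.*

*(b) Let $\eta_n\le\epsilon_n^2/\log n$. Suppose that either $q\le1$, or $\sqrt r\in\mathcal G(\nu)$ for some $\nu<1$. Then*
$$E\int_0^T|\hat r_n-r|\le C\epsilon_n,$$
*where in the second case $C$ may depend on $\nu$.*

**Proof.** Part (a) follows from (13). For (b) we work on $\mathcal E$. Put
$$\vartheta(v)=\{v/(v+\epsilon\log^2n)\}^{1/2},\qquad v\ge0.$$
We first find a weight $\theta$ admissible in Proposition 3, and numbers $\theta_B\le1$, such that
$$
\|\theta l\|_B\le C\theta_Bm_B,\qquad\text{and}\qquad\int_B\theta l^2\ge ch\theta_Bm_B^2\ \text{ whenever }m_B\ge C_1\epsilon,\tag{15}
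$$
where $C_1$ is a sufficiently large constant.

*Case 1: $q\le1$.* Take $\theta=\vartheta(|l|)$ and $\theta_B=\vartheta(m_B)$. The function $\chi(v)=v\vartheta(|v|)$ has derivative $\frac32\vartheta(|v|)-\frac12\vartheta(|v|)^3\in[0,1]$. Hence each value of $\hat b-\chi(l)$ is a convex combination of the corresponding values of $\hat b$ and $\tilde b$, and the same is true of each increment. So $\hat b-\theta l\in\mathcal G_n$.

The formula for $\chi'$ gives the first part of (15). For the second, (5) shows that $|l|\ge m_B/2$ on $B$ when $m_B\ge C_1\epsilon$.

*Case 2: $q>1$ and $b\in\mathcal G(\nu)$.* Take
$$\theta(u)=\{1+(T-u)\log^4n\}^{-1/4},\qquad\theta_B=\vartheta(\epsilon x_B^{-1/2}).$$
The function $\theta$ is monotone, and $\theta\asymp\theta_B$ on $B$ because $h\log^4n\to0$. So (15) follows from (6).

To check admissibility, note that $\tilde b=b^\circ\in\mathcal G(\nu)$. By Lemma 6, the derivatives of $l$ up to order $q_0$ are $O(n^{-c})$. The derivatives of $\theta$ up to order $q_0+1$ are bounded by a power of $\log n$. For $f=\hat b-\theta l$, Leibniz's rule therefore gives
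$$|f^{(j)}(u)|\le\kappa_j\{1-(1-\nu)\theta(u)\}+Cn^{-c},\qquad1\le j\le q_0,$$
$$|f^{(q_0)}(u)-f^{(q_0)}(v)|\le\kappa_{q_0+1}\{1-(1-\nu)\theta(u)\}|u-v|^{q_1}+Cn^{-c}|u-v|.$$
Since $\theta\ge c/\log n$ and $f$ lies between $\hat b$ and $\tilde b$, we have $f\in\mathcal G_n$ for large $n$.

The rest of the proof is common to both cases. Let $B_0$ be the last block, for which $x_{B_0}=h$, and put
$$S=\sum_{B\ne B_0}hx_B\theta_Bm_B^2.$$
By (13), $hm_{B_0}\le CR$. Proposition 3 and (15) give
$$
S\le C\eta_n+Ch^{1/2}R\,\xi_{B_0}+C_2\sum_{B\ne B_0}hx_B^{1/2}\theta_Bm_B\xi_B.
$$
Here the terms of $S$ with $m_B<C_1\epsilon$ are covered by the last sum, because $\xi_B\ge\epsilon$.

Blocks with $x_B^{1/2}m_B>2C_2\xi_B$ contribute at most $S/2$ to the right side. On the other blocks, in either case,
$$\theta_B\le\vartheta(C\xi_Bx_B^{-1/2})\le C(\xi_B/\epsilon)^{1/2}x_B^{-1/4}/\log n.$$
Therefore
$$
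S\le C\eta_n+Ch^{1/2}R\,\xi_{B_0}+\frac{C}{\epsilon^{1/2}\log n}\sum_Bhx_B^{-1/4}\xi_B^{5/2}.
$$
Take square roots and expectations. Using (14), $ER^{5/4}\le C\epsilon^{5/4}$ and $\sum_Bhx_B^{-1/2}\le C$, we obtain
$$E[S^{1/2}\mathbf 1_{\mathcal E}]\le C\epsilon\log^{-1/2}n.$$

Finally, blocks with $m_B\le\epsilon x_B^{-1/2}$ contribute at most $C\epsilon$ to $\sum_Bhm_B$. On the others, $1/\theta_B\le1+x_B^{1/4}\log n$. By the Cauchy–Schwarz inequality,
$$
\sum_Bhm_B\le CR+S^{1/2}\Big\{\sum_Bh\,\frac{1+x_B^{1/4}\log n}{x_B}\Big\}^{1/2}\le CR+C(S\log n)^{1/2}.
$$
Since $P(\mathcal E^c)\le C\epsilon$, part (b) follows. □

## 5. Lower bounds

Theorems 3 and 4 of Chan and Loh (2007) show that, for every $q>0$, any estimator has worst-case $L_1$ risk at least $c\epsilon_n$. This holds for $s$ on $[0,T]$ and for $r$ on $[0,T^*]$. Their proof for $r$ keeps $s$ fixed and arbitrary, so it also applies under the restriction $s\ge s_0$. Hence the rates in Theorem 1 are minimax.

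The minimax rate for $r$ on all of $[0,T]$ is also $\epsilon_n$, for every $q>0$. Indeed, Theorem 2(b) applies uniformly over $r\in\Theta$ to the MLE computed with $\kappa_1,\dots,\kappa_{q_0+1}$ doubled. We now show that the MLE computed with the original constants can be slower.

Let $q>1$ be a noninteger. In this section and in Appendix B, functions of $u$ are written in the variable $x=T-u$, which leaves $\mathcal G_n$ unchanged. Fix an integer $K\ge1$ and put $H=Kh$. The constants $C_K$ and the $o(\cdot)$ terms may depend on $K$, but $c$ and $C$ do not.

The next lemma constructs a recovery function for which fitting the noise on a fixed interval forces a large error near $x=0$. It is proved in Appendix B.

**Lemma 3.** *There are a closed interval $Y'\subset(0,T)$ of positive length, a nonzero $\phi\in C_c^\infty(0,1)$ and constants $c_0,\alpha>0$, all independent of $K$ and $n$, with the following property. Let $J=[x_J,x_J+H]$ range over a maximal family of nonoverlapping subintervals of $Y'$, each made of $K$ blocks. Put*
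$$\psi_J(x)=c_0H^q\,\phi^{(q_0)}((x-x_J)/H).$$
*For all large $n$ there are $b\in\mathcal G$ with $b\ge\kappa_0/4$, and a smooth function $V$, such that:*

*(a) $b+V+\sum_J\omega_J\psi_J\in\mathcal G_n$ for all signs $\omega_J=\pm1$;*

*(b) $V(x)=0$ for $x\ge2n^{-\alpha}$, and $\|V\|_B\le C_K\epsilon/(x_B\log^{1/2}n)$ for every block;*

*(c) uniformly over $f\in\mathcal G$,*
$$\sum_J\Big|\int\psi_J(f-b)\Big|\le C_K\epsilon\,\|f-b\|_1\log^{-1/2}n+o(\epsilon^2).$$

**Theorem 3.** *Let $q>1$ be a noninteger and let $s\in\Theta$ satisfy $s\ge s_0>0$. Every sieve MLE with $\eta_n=0$ satisfies, for all large $n$,*
$$\sup_{r\in\Theta}E\int_0^T|\hat r_n-r|\ge c\,n^{-q/(2q+1)}\log^{1/2}n.$$

**Proof.** Take $r=b^2$ with $b$ from Lemma 3, and put $\Delta=\hat b-b$. We work on $\mathcal E$, where $\hat b\ge\kappa_0/8$. Half the derivative of $\mathcal L(\hat a,\cdot)$ at $\hat b$ in a direction $v$ is
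$$
\mathcal S(v)=\mathbb M[v/\hat b]-\int v\Delta(1+b/\hat b)A_s-\int v\hat b\,(A_{\hat s_n}-A_s).\tag{16}
$$
The set $\mathcal G_n$ is convex, so $\mathcal S(f-\hat b)\le0$ for every $f\in\mathcal G_n$. Choosing the signs in Lemma 3(a) suitably gives
$$\sum_J|\mathcal S(\psi_J)|\le|\mathcal S(\Delta)|+|\mathcal S(V)|.\tag{17}$$

*The right side of (17).* Since $\hat b$ is Lipschitz, (3) and Lemma 6 imply
$$|\mathcal S(v)|\le C\sum_Bhx_B^{1/2}\|v\|_B\,\xi_B+C\sum_Bx_B\int_B|v\Delta|.$$
For $v=\Delta$, we have $\|\Delta\|_B\le Cm_B$. By (13), the right side is at most $CR(\sum_Bh\xi_B^2)^{1/2}+CR^2$.

For $v=V$, use Lemma 3(b). The first sum has expectation at most $C_K\epsilon^2n^{-\alpha/2}$, and the second is at most $C_K\epsilon\|\Delta\|_1\log^{-1/2}n$. Hence
$$
E[(|\mathcal S(\Delta)|+|\mathcal S(V)|)\mathbf 1_{\mathcal E}]\le C\epsilon^2+C_K\epsilon\,E\|\Delta\|_1\log^{-1/2}n+o(\epsilon^2).\tag{18}
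$$

*The left side of (17).* The mean intensity $\bar\lambda(t)=E\lambda(t)$ is bounded and satisfies
$$
\bar\lambda(t)=s(t)e^{-\int_0^ts}+\int_0^t\bar\lambda(w)s(t)r(t-w)e^{-\int_w^ts(v)r(v-w)dv}\,dw.
$$
As $s$ and $r$ are Lipschitz, so is $\bar\lambda$, with constant at most $C$. The density of $U_1(t)$ on $0<u<t$ is
$$\mu(t,u)=\bar\lambda(t-u)\exp\Big\{-\int_0^us(t-u+v)r(v)\,dv\Big\}.$$
Thus $\mu$ and $\bar A(u)=\int_u^Ts(t)\mu(t,u)\,dt$ are also Lipschitz.

Let $\hat b_J$ and $\bar A_J$ be the values of $\hat b$ and $\bar A$ at the midpoint of $J$. Put $\Gamma_J(t)=n^{-1}\sum_i\psi_J(T-U_i(t))$. By (8) and (16),
$$
\mathcal S(\psi_J)=\frac{\mathbb M[\psi_J]}{\hat b_J}-2\bar A_J\int\psi_J\Delta-\hat b_J\int_0^T(\hat s_n-s)\Gamma_J\,dt+e_J.\tag{19}
$$
The remainders $e_J$ come from replacing $\hat b$ by $\hat b_J$ and $(1+b/\hat b)A_s$ by $2\bar A_J$. By (3), Lemma 6 and $\int_{Y'}\Delta^2\le CR^2$,
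$$
\sum_J|e_J|\le C_K\epsilon h\sum_Bh\xi_B+C_K\epsilon R\,(n^{-c}+h+\|A_s-\bar A\|_2).
$$
The right side has expectation $o(\epsilon^2)$.

Since $\int\psi_J=0$ and $\mu$ is Lipschitz, $|E\Gamma_J(t)|\le C_K\epsilon h^2$ unless $T-t\in J$. In the latter case $|E\Gamma_J(t)|\le C_K\epsilon h$. Also $\operatorname{Var}\Gamma_J(t)\le C_K\epsilon^2h/n$. Hence
$$E\|\Gamma_J\|_2^2\le C_K\epsilon^2(h^3+h/n)=o(\epsilon^2h^2).$$
By Theorem 1, the absolute values of the third terms in (19) have expected sum $o(\epsilon^2)$. Lemma 3(c) controls the second terms.

For the first terms, the martingale isometry gives
$$E\,\mathbb M[\psi_J]^2=n^{-1}\int\psi_J^2\,r\bar A\asymp v_n:=H^{2q+1}/n.$$
Lemma 4(c) gives $E\,\mathbb M[\psi_J]^4\le Cv_n^2$, because $nH\ge1$. By Hölder's inequality and $P(\mathcal E^c)\to0$,
$$E[|\mathbb M[\psi_J]|\mathbf 1_{\mathcal E}]\ge cv_n^{1/2}.$$
There are at least $c/H$ intervals $J$, and $v_n^{1/2}/H\asymp K^{q-1/2}\epsilon^2$. Combining (17), (18) and (19) now yields
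$$
cK^{q-1/2}\epsilon^2\le C\epsilon^2+C_K\epsilon\,E\|\Delta\|_1\log^{-1/2}n+o(\epsilon^2).
$$
Fix $K$ with $cK^{q-1/2}\ge2C$. Then $E\|\Delta\|_1\ge c\epsilon\log^{1/2}n$ for large $n$. Since $|\hat r_n-r|\ge\kappa_0|\Delta|/4$, the theorem follows. □

## 6. Appendix A

**Lemma 4.** *Let $\psi$ be bounded, measurable and nonrandom, and let $J$ range over subintervals of $[0,T]$.*

*(a) $cW\le\bar A\le CW$, and $E\{A_s(u)-\bar A(u)\}^2\le CW(u)/n$.*

*(b) $E\sup_J|\mathbb M[\psi(t)\mathbf 1_J(t)]|^2\le Cn^{-1}\int\psi^2s$.*

*(c) Put $X=\sup_J|\mathbb M[\psi(u)\mathbf 1_J(u)]|$ and $v=n^{-1}\int\psi^2rW$. Then*
$$EX^2\le Cv,\qquad EX^4\le C(v^2+n^{-2}\|\psi\|_\infty^2v).$$

**Proof.** The joint density of the first $j$ spike times is at most the product of the intensities at those times. Hence the density of $w_{ij}$ at $w$ is at most $\Lambda_js(w)$, where
$$\Lambda_j=\Lambda(\Lambda T)^{j-1}/(j-1)!.$$
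It follows that
$$E[s(w_{ij}+u)I_{ij}(u)]\le\Lambda_jW(u).\tag{20}$$
For $j=1$, the left side is at least $e^{-\Lambda T}W(u)$. This proves the bounds on $\bar A$. The variance bound follows from (20), independence over $i$ and Minkowski's inequality over $j$.

Part (b) is Doob's inequality for the martingale $y\mapsto\mathbb M[\psi(t)\mathbf 1\{t\le y\}]$.

For (c), we treat each spike index separately. Given the history up to $w_{ij}<T$, the gap $G_{ij}=w_{i,j+1}-w_{ij}$ has hazard $s(w_{ij}+u)r(u)$ for $u<T-w_{ij}$. Therefore
$$
X_{ij}(y)=\psi(G_{ij})\mathbf 1\{G_{ij}\le y\}-\int_0^y\psi(u)s(w_{ij}+u)r(u)I_{ij}(u)\,du
$$
is a martingale in $y$. We set $X_{ij}=0$ if $w_{ij}=\infty$. We have $|X_{ij}|\le C\|\psi\|_\infty$, and $EX_{ij}(T)^2\le\Lambda_jnv$ by (20).

For fixed $j$ these martingales are independent over $i$. Doob's inequality for their average $\bar X_j$ gives
$$
E\sup_y\bar X_j(y)^2\le C\Lambda_jv,\qquad
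E\sup_y\bar X_j(y)^4\le C(\Lambda_j^2v^2+\Lambda_jn^{-2}\|\psi\|_\infty^2v).
$$
Now $X\le2\sum_j\sup_y|\bar X_j(y)|$ and $\sum_j\Lambda_j^{1/4}<\infty$. Minkowski's inequality finishes the proof. □

**Lemma 5.** *Let $\Psi(z)=z$, or let $\Psi(z)=\log\{(1+z)\vee\tau\}$ with fixed $0<\tau\le1/2$. Simultaneously for all continuous $f$ of bounded variation,*
$$\mathbb M[\Psi(f(t)/\tilde a(t))]\le C\sum_B\|f\|_B\zeta_B+C\epsilon\int|f|,$$
$$\mathbb M[\Psi(f(u)/\tilde b(u))]\le C\sum_B\|f\|_B\zeta'_B+C\epsilon\int|f|A_s.$$

**Proof.** We prove the second inequality and write $Q=Q_b$. By (4),
$$|\Psi(f/\tilde b)-\Psi(f/Q)|\le e:=C_3\epsilon|f|/Q^2$$
for a constant $C_3$. Since $\mathbb N$ and $\mathbb Y$ are positive measures,
$$\mathbb M[\Psi(f/\tilde b)]\le\mathbb M[\Psi(f/Q)+e]+2\mathbb Y[\varphi^2e].$$
The last term is at most $C\epsilon\int|f|A_s$, because $b\le Q$. By (3), it suffices to show that
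$$\|Qe\|_B+\|Q\Psi(f/Q)\|_B\le C\|f\|_B.\tag{21}$$

On $B$, the polynomial $Q$ has at most $q_0+1$ monotone pieces, and $Q\ge\epsilon$. So $\|\epsilon/Q\|_B\le C$, which bounds the first term in (21). The second term equals $\|f\|_B$ if $\Psi(z)=z$.

For the other choice of $\Psi$, put $\Phi(y,p)=p\Psi(y/p)$ and $M=\sup_B|f|$. The function $\Phi$ vanishes at $y=0$ and is $\tau^{-1}$-Lipschitz in $y$. Wherever $\Psi'$ exists,
$$|\Psi(z)-z\Psi'(z)|\le C\min(z^2,|z|^{1/2}).$$
Thus, for $|y|\le M$,
$$|\partial_p\Phi(y,p)|\le C\min\{(M/p)^2,(M/p)^{1/2}\}.$$
The integral of this bound over $p>0$ is at most $CM$. On each monotone piece of $Q$, the variation of $\Phi(f,Q)$ is therefore at most $\tau^{-1}$ times that of $f$, plus $CM$. This proves (21).

The first inequality is proved in the same way with $Q_a$, for which $\mathbb Y[\varphi^2e]\le C\epsilon\int|f|$. □

**Lemma 6.** *Under the assumptions of Section 4, there is an event $\mathcal E$ with $P(\mathcal E^c)\le C\epsilon$ on which*
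$$\|\hat a-a\|_\infty+\max_{0\le j\le q_0}\|(\hat b-b)^{(j)}\|_\infty\le Cn^{-c}$$
*and, for every block $B$ and $u\in B$,*
$$A_{\hat s_n}(u)\ge c(x_B-h),\qquad A_s(u)\le Cx_B,\qquad|A_{\hat s_n}(u)-A_s(u)|\le Cx_B^{1/2}R.$$

**Proof.** Let $\mathcal E$ be the event that $R\le\epsilon^{1/2}$ and that the following hold for every block:

- the block contains at most $2\Lambda nh$ spikes from all trains together;
- at least $s_0e^{-\Lambda T}nh/2$ trains have their only spike in that block.

The first count is stochastically dominated by a Poisson variable of mean $\Lambda nh$. The second is binomial with mean at least $s_0e^{-\Lambda T}nh$. The inequalities of Markov and Chernoff give
$$P(\mathcal E^c)\le C\epsilon+Ch^{-1}e^{-cnh}\le C\epsilon.$$

Let $e$ be $\hat a-a$ or $\hat b-b$. On $\mathcal E$ we have $\|e\|_1\le C\epsilon^{1/3}$, by the definition of $R$ and (13). Taylor expansion on intervals of length $\sigma\le T$, with equivalence of norms on polynomials, gives
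$$\|e^{(j)}\|_\infty\le C(\sigma^{-j-1}\|e\|_1+\sigma^{q-j}),\qquad0\le j\le q_0.$$
Taking $\sigma=\epsilon^{1/(3q+3)}$ proves the first assertion. In particular, $\hat s_n\ge s_0/2$.

Let $u\in B$. Every train whose only spike lies in $[0,x_B-h]$ contributes at least $s_0/(2n)$ to $A_{\hat s_n}(u)$. Only spikes in $[0,x_B]$ contribute to $A_s(u)$ or $A_{\hat s_n}(u)$. These facts give the next two bounds.

For the last bound, note that a translate of a block meets a bounded number of blocks. By the Cauchy–Schwarz inequality, (4) and (6),
$$
|A_{\hat s_n}(u)-A_s(u)|\le Cx_B^{1/2}\Big(\sum_{B'}h\sup_{B'}|\hat a-a|^2\Big)^{1/2}\le Cx_B^{1/2}R.\qquad\square
$$

## 7. Appendix B

**Proof of Lemma 3.** Write $p=q_0\ge1$ and $\gamma=q_1<1$. We give the construction for $\kappa_{p+1}=1$. In general, multiply $G$, $V$ and $c_0$ below by $\kappa_{p+1}$.

*Construction.* Choose $\alpha>0$ so that $hn^{4\alpha}\to0$ and $h^{1-\gamma}n^{2\alpha}\to0$. Put
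$$z_0=n^{-2\alpha},\qquad z_{i+1}=z_i+d_i,\qquad d_i=h\,(z_i\log^{1/2}n)^{-1/p},$$
and stop at the first index $I$ with $z_I\ge n^{-\alpha}$. Uniformly in $i<I$,
$$h=o(d_i),\qquad d_i=o(z_0),\qquad d_i=o(h^\gamma).\tag{22}$$
Let $X_i=[z_i,z_{i+1}]$ and $X=[z_0,z_I]$. For a small fixed $\sigma<T/2$, let $Y=[\sigma,2\sigma]$, and let $Y'$ be its middle third. The map
$$\pi(x)=2\sigma-\sigma\,\frac{\log(x/z_0)}{\log(z_I/z_0)}$$
is a decreasing bijection from $X$ to $Y$, and
$$|\pi(X_i)|\le Cd_i/(z_i\log n).\tag{23}$$

Define $G_0$ on $X\cup Y$ by
$$G_0(x)=\gamma\int_{z_0}^x\{\pi(v)-v\}^{\gamma-1}dv\qquad(x\in X),$$
$$G_0(y)=\min_{x\in X}\{G_0(x)+(y-x)^\gamma\}\qquad(y\in Y).$$
Differentiation in $x$ shows that the minimum is attained at $x=\pi^{-1}(y)$. On each of $X$ and $Y$, the function $G_0$ is Lipschitz with constant at most $\gamma(\sigma-z_I)^{\gamma-1}$. Its $\gamma$-Hölder constant is therefore $o(1)$ on $X$ and at most $\gamma+o(1)$ on $Y$.

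Choose $\phi\in C_c^\infty(0,1)$ with $\phi^{(p)}=1$ on $[1/3,2/3]$. Put
$$V(x)=H^\gamma\sum_{i<I}d_i^p\,\phi((x-z_i)/d_i).$$
Let $G=G_0+(H^\gamma-V^{(p)})_+$ on $X$ and $G=G_0$ on $Y$. Extend $G$ continuously to $[0,T]$, making it linear between $X$ and $Y$ and constant on each of the two outer intervals. Define
$$b(x)=\frac{\kappa_0}2+\int_0^x\frac{(x-v)^{p-1}}{(p-1)!}\,G(v)\,dv.$$
We have $\|G\|_\infty\le(2\sigma)^\gamma+o(1)$. Fix $\sigma$ so small that, for large $n$, $|b-\kappa_0/2|\le\kappa_0/4$ and $|b^{(j)}|\le\kappa_j/2$ for $1\le j\le p$.

Finally, fix $c_0$ so small that, for all signs, $\sum_J\omega_J\psi_J^{(p)}$ has supremum norm at most $H^\gamma$ and $\gamma$-Hölder constant at most $(1-\gamma)/2$.

*Proof of (a), and that $b\in\mathcal G$.* The perturbation $V+\sum_J\omega_J\psi_J$ and its derivatives up to order $p$ tend uniformly to zero. So it suffices to show that $G$ and
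$$G^\omega=G+V^{(p)}+\sum_J\omega_J\psi_J^{(p)}$$
have $\gamma$-Hölder constant at most $1$.

By (22), $[V^{(p)}]_\gamma=o(1)$. Hence both functions have Hölder constant $o(1)$ on $X$ and less than $1$ on $Y$.

Let $x\in X$ and $y\in Y$. We have $G^\omega(x)\ge G_0(x)+H^\gamma$ and $G^\omega(y)\le G_0(y)+H^\gamma$. Also $G^\omega(x)=o(1)$ and $G^\omega(y)\ge\sigma^\gamma-o(1)$. Thus
$$0\le G^\omega(y)-G^\omega(x)\le G_0(y)-G_0(x)\le(y-x)^\gamma.$$
The same holds for $G$.

The extension off $X\cup Y$ preserves these bounds. Indeed, for fixed $v$ outside the gap between $X$ and $Y$, the function $|x-v|^\gamma-|G(x)-G(v)|$ is concave in $x$ on the gap, and likewise for $G^\omega$. Pairs of points within the gap, and the constant extensions, are immediate.

*Proof of (b).* By (22), on $X_i$ we have
$$|V|+h|V'|\le CH^\gamma d_i^p\le C_K\epsilon/(z_i\log^{1/2}n).$$
Also $x_B\asymp z_i$ for every block meeting $X_i$, and $z_I\le2n^{-\alpha}$. This gives (b).

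*Proof of (c).* Let $f\in\mathcal G$ and $\Delta=f-b$. Let $y\in\pi(X_i)$, and let $x$ lie in the middle third of $X_i$, where $G=G_0$. The minimum defining $G_0(y)$ is attained in $X_i$. Hence
$$G(y)-G(x)\ge(y-x)^\gamma-Cd_i.$$
Since $f^{(p)}(y)-f^{(p)}(x)\le(y-x)^\gamma$, we obtain $\Delta^{(p)}(y)\le\Delta^{(p)}(x)+Cd_i$.

Average over $x$ against a fixed smooth probability density, rescaled to have support inside the middle third of $X_i$. Integrating by parts $p$ times gives
$$\Delta^{(p)}(y)\le Cd_i^{-p-1}\int_{X_i}|\Delta|+Cd_i.$$
By (22), (23) and the definition of $d_i$,
$$\int_Y(\Delta^{(p)})_+\le Ch^{-p}\|\Delta\|_1\log^{-1/2}n+o(h^\gamma).$$

Take a fixed smooth function $\chi$ with $\mathbf 1_{Y'}\le\chi\le\mathbf 1_Y$. Integration by parts gives $|\int\chi\Delta^{(p)}|\le C\|\Delta\|_1$. Since $|v|=2v_+-v$,
$$\int_{Y'}|\Delta^{(p)}|\le2\int_Y(\Delta^{(p)})_++C\|\Delta\|_1.$$
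A last integration by parts yields
$$
\sum_J\Big|\int\psi_J\Delta\Big|\le C_K\epsilon h^p\int_{Y'}|\Delta^{(p)}|\le C_K\epsilon\|\Delta\|_1\log^{-1/2}n+o(\epsilon^2).\qquad\square
$$
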